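\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Rapid mixing of double edge swaps on connected graphs\\ with a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard way to randomize a connected network while keeping its degrees is to apply random double edge swaps and reject those that disconnect it. This Markov chain has been known to be irreducible since 1981, but bounds on its mixing time have not reached the heavy-tailed networks with many leaves on which it is used. For such degree sequences the connected graphs can be an exponentially small fraction of all realizations. We prove that the chain mixes in polynomial time, from every initial graph and for any number of leaves, whenever the sum of the $\Delta$ largest degrees is at most a small constant times $m-n$. Here $n$, $m$ and $\Delta$ are the number of vertices, the number of edges and the maximum degree. This covers power laws of every exponent above $2$ with mean degree bounded away from $2$ from above. With no restriction on the large degrees, we also treat sequences with few leaves or with bounded $m-n$. In particular the chain mixes rapidly for every sequence of bounded maximum degree and, using the recently announced theorem for unconstrained swaps, for every sequence of minimum degree at least two. The main tool is an exact negative dependence between the positions of leaves.
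\end{abstract}

\section{Introduction}

A null model for a network should keep the features that are not under test. Almost always these include the degrees \cite{FLNU}. For communication networks, vascular systems and molecules they also include being connected, and many statistics based on distances make sense only for connected graphs \cite{HM}. The usual sampler for this null model performs random double edge swaps and undoes those that disconnect the graph. It was developed by Gkantsidis, Mihail and Zegura \cite{GMZ} to generate power-law models of the Internet, and refined by Viger and Latapy \cite{VL}.

Such a sampler needs two guarantees. The first is that the `graph of graphs' on which it walks is connected. This depends delicately on the graph space: Nishimura \cite{Nishimura} showed that it can fail when single self-loops are allowed, and determined exactly when. For connected simple graphs it always holds, by a theorem of Taylor \cite{Taylor}. The second guarantee is that the walk approaches the uniform distribution in polynomially many steps.

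Without the connectivity constraint, the second question has seen great progress. Rapid mixing was proved for regular sequences by Cooper, Dyer and Greenhill \cite{CDG}, and for power laws of exponent above $2$ by Gao and Greenhill \cite{GG}. In 2026 it was obtained for all bipartite sequences by Fu, Qin and Wang \cite{FQW}, and for all simple graphs in a preprint of OpenAI \cite{OpenAI}. With the constraint much less is known. The closest results are those of Feder, Guetz, Mihail and Saberi \cite{FGMS} and of Cooper, Dyer, Greenhill and Handley \cite{CDGH}. They compare the constrained chain with the unconstrained one, and obtain rapid mixing for regular graphs in particular. A comparison of this kind is useful when a random realization has a reasonable chance of being connected, a probability studied in \cite{ARY}. But when the degrees are bounded and a positive fraction of them equal one, a typical realization has linearly many components, and connected realizations are exponentially rare. Leaves are abundant in the networks for which the sampler was designed.

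In this paper we prove rapid mixing with an arbitrary number of leaves, under a condition on the large degrees similar to that of Gao and Greenhill. We also prove it for arbitrary large degrees when there are few leaves or few independent cycles. The main idea is to remove the leaves one at a time. We show that the neighbors of two leaves are negatively dependent in a strong sense, and deduce that removing one of $L$ leaves costs only a factor $1+O(1/L)$ in relaxation time. We do not settle every degree sequence, and the remaining case is described in Section~\ref{sec:conclusion}.

\section{The graph of connected graphs}

Graphs are simple and vertex-labeled, and we identify a graph with its edge set. We write $N(u)$ for the set of neighbors of $u$, and $N[u]=N(u)\cup\{u\}$. A degree sequence $d=(d_u)$ has $n$ positive entries with sum $M=2m$. Its \emph{excess} is $\kappa=m-n$, and $L$ is its number of \emph{leaves}, the vertices of degree one. Let $\Delta$ be the largest degree, and let $J$ be the sum of the $\Delta$ largest degrees (of all degrees, if $n<\Delta$). In every realization,
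\begin{equation}\label{eq:J}
\sum_{v\in N(u)}d_v\le J,\qquad \sum_{v\in N[u]}d_v\le 2J .
\end{equation}

\begin{definition}[$\cG(d)$, $\cN(d)$, $\cC(d)$]
Let $\cG(d)$ be the set of graphs with degree sequence $d$. Let $\cN(d)$ consist of those in which no component is a tree, and $\cC(d)$ of those which are connected.
\end{definition}

If $\cC(d)$ is nonempty then $\kappa\ge-1$, and if $\kappa\ge0$ then $\cC(d)\subseteq\cN(d)$. A \emph{swap} $uv,xy\leadsto ux,vy$ replaces the first two edges by the last two.

\begin{definition}[connected swap chain]
From $G\in\cC(d)$, stay put with probability $1/2$. Otherwise choose two distinct edges and one of their two swaps uniformly. Perform the swap if the result is simple and connected, and stay put if it is not.
\end{definition}

The chain is symmetric, so the uniform distribution on $\cC(d)$ is stationary.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for each $K\ge1$ a polynomial $p_K$, with the following property. Suppose that $\cC(d)\ne\emptyset$ and that at least one of these conditions holds:
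\[
\text{\rm(i) } J\le c\kappa;\qquad
\text{\rm(ii) } L^2\le K(\kappa+1)\log n;\qquad
\text{\rm(iii) } \kappa\le K .
\]
Then the connected swap chain has spectral gap at least $1/p_K(n)$. From every initial graph it is within total variation distance $\eta$ of uniform after $p_K(n)(n^2+\log(1/\eta))$ steps.
\end{theorem}

We use three results about swaps.
\begin{enumerate}
\item[(T)] Any two graphs in $\cC(d)$ are joined by a sequence of swaps inside $\cC(d)$ \cite{Taylor}.
\item[(GG)] If $d$ is graphical and $M>2J+18\Delta+56$, the unconstrained swap chain on $\cG(d)$ has spectral gap $n^{-O(1)}$. This follows from the mixing bound in \cite[Theorem 2.3]{GG}.
\item[(O)] The unconstrained chain has spectral gap $n^{-O(1)}$ for every graphical $d$ \cite{OpenAI}.
\end{enumerate}
Only case (ii) depends on the recent preprint (O).

It is convenient to allow moves that change any bounded number of edges. The \emph{distance} between two graphs is the size of their symmetric difference.

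\begin{definition}[$\Gamma_r$]
For a set $\cS$ of graphs and $f:\cS\to\mathbb R$, put
\[
V_\cS(f)=\min_{a\in\mathbb R}\sum_{G\in\cS}(f(G)-a)^2,\qquad
\cE_{\cS,r}(f)=\sum_{\{G,G'\}\subseteq\cS,\ |G\triangle G'|\le r}(f(G)-f(G'))^2 .
\]
Let $\Gamma_r(\cS)$ be the least $\Gamma$ such that $V_\cS\le\Gamma\cE_{\cS,r}$. A family of sets $\cS$ \emph{expands} if $\Gamma_r(\cS)\le n^{O(1)}$ for some constant $r$.
\end{definition}

The same definition applies to directed graphs. Under their respective hypotheses, (GG) and (O) give $\Gamma_4(\cG(d))\le n^{O(1)}$.

The argument runs as follows. Section~\ref{sec:edits} shows that it suffices to prove that $\cC(d)$ expands, and that this follows if $\cN(d)$ does. Thus tree components are the only real obstacle. Section~\ref{sec:few} handles cases (ii) and (iii) by comparison. Section~\ref{sec:many}, the main part of the paper, proves the negative dependence needed for case (i). Section~\ref{sec:sampling} assembles the proof.

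\section{Local edits and joining components}\label{sec:edits}

\begin{lemma}\label{lem:edits}
For each $r$ there is an $s$ such that any $G,G'\in\cC(d)$ at distance at most $r$ are joined by at most $s$ swaps inside $\cC(d)$.
\end{lemma}

\begin{proof}
Assume $G\ne G'$. Let $W$ be the set of endpoints of $G\triangle G'$, let $w=|W|\le2r$, and let $H=G\cap G'$. Every component of $H$ meets $W$. In each component choose an inclusion-minimal set $U_i$ that contains its vertices of $W$ and induces a connected subgraph of $H$. Put $U=\bigcup U_i$. The graphs $G[U]$ and $G'[U]$ are connected and have the same degrees. A swap inside $U$ that keeps the graph on $U$ simple and connected does the same for the whole graph. So we may discard the vertices outside $U$.

By minimality, each leaf of each spanning tree of $H[U_i]$ belongs to $W$. Hence $H[U_i]$ has maximum degree at most $w$. Start from one vertex of $W\cap U_i$, and repeatedly add a shortest path in $H[U_i]$ from a new vertex of $W$ to the current set. The added vertices form an induced path, and only the last of them has neighbors in the current set. By minimality the process exhausts $U_i$. Thus $H[U_i]$ consists of at most $w$ disjoint paths and at most $w^2$ other edges.

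It follows that, apart from a bounded set of vertices containing $W$, both graphs consist of the same boundedly many paths of degree-two vertices. On each such path keep the first and last degree-two vertex and suppress the run between them. Call these runs \emph{strings}. We obtain connected simple graphs $R,R'$ of bounded size with equal degrees. By (T), boundedly many swaps take $R$ to $R'$ through connected graphs.

Each swap $ab,xy\leadsto ax,by$ lifts to the subdivided graph: use the edge at $b$ of the subdivided $ab$, and the edge at $x$ of the subdivided $xy$. We reach a subdivision of $R'$ in which the strings may be misplaced. On a path $p,v_1,\dots,v_j,q$, the swap $pv_1,v_jq\leadsto pv_j,v_1q$ reverses the middle segment. Such reversals reorder and reorient the strings on an edge of $R'$. Reversing a string together with an adjacent vertex of $R'$ moves the string to a neighboring edge. Every graph obtained is a subdivision of $R'$, so it is simple and connected. Boundedly many of these moves produce $G'$.
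\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\cS,\cS'$ be sets of graphs on $O(n)$ vertices. For each $G\in\cS$ let $\Phi(G,\cdot)$ be a probability distribution on $\cS'$. Suppose that
\begin{enumerate}
\item for every $G'\in\cS'$ there is a $G$ with $\Phi(G,G')=1$;
\item $\sum_G\Phi(G,G')\le B$ for every $G'$;
\item the images of two graphs at distance at most $r$ can be coupled to lie at distance at most $r'$.
\end{enumerate}
Then $\Gamma_{r'}(\cS')\le n^{O(r)}B\,\Gamma_r(\cS)$.
\end{lemma}

\begin{proof}
Let $\Phi f(G)=\sum_{G'}\Phi(G,G')f(G')$. The first condition gives $V_{\cS'}(f)\le V_\cS(\Phi f)$. If $G$ and $\tilde G$ are within distance $r$, the coupling and Jensen's inequality give
\[
(\Phi f(G)-\Phi f(\tilde G))^2\le\sum_{G'}\Phi(G,G')\sum_{G'':\,|G'\triangle G''|\le r'}(f(G')-f(G''))^2 .
\]
There are $n^{O(r)}$ choices of $\tilde G$ for each $G$. Summing, $\cE_{\cS,r}(\Phi f)\le n^{O(r)}B\,\cE_{\cS',r'}(f)$.
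\end{proof}

Components that contain cycles can be joined in a ring. Chaining components is also the basis of the comparisons in \cite{FGMS,CDGH}. The ordering below is that of Foata's fundamental bijection.

\begin{lemma}\label{lem:join}
Let $\kappa\ge0$. If $\cN(d)$ expands, then so does $\cC(d)$.
\end{lemma}

\begin{proof}
Map each connected graph to itself. Suppose $G\in\cN(d)$ has components $C_1,\dots,C_j$ with $j\ge2$. Let $x_i$ be the smallest vertex of $C_i$ on a cycle, and let $y_i$ be the smallest vertex such that $x_iy_i$ is an edge on a cycle. Number the components so that $x_1>\dots>x_j$. Replace the edges $x_iy_i$ by the \emph{links} $y_ix_{i+1}$, with indices modulo $j$. The result is in $\cC(d)$.

We can recover $G$ from the result and the directed link $(y_j,x_1)$. Delete that link, and list in order the bridges separating $x_1$ from $y_j$, directed away from $x_1$. All other links appear in the list. A listed bridge inside $C_i$ has its head on a cycle of $C_i$, so that head exceeds $x_i$. Hence the links are exactly the listed bridges whose head is smaller than $x_1$ and all earlier heads. The map is therefore at most $(2m+1)$-to-one.

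Changing $r$ edges changes $O(r)$ components, and so changes $O(r)$ links. Apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{Degree sequences with few leaves or few cycles}\label{sec:few}

\subsection{Few leaves}

\begin{lemma}\label{lem:fewleaves}
If $d$ is graphical and $\kappa\ge0$, then $\cN(d)\neq\emptyset$, and for an absolute constant $r_0$,
\[
\Gamma_{r_0}(\cN(d))\le n^{O(1)}\,e^{2L^2/(\kappa+1)}\,\Gamma_4(\cG(d)).
\]
\end{lemma}

\begin{proof}
The edge sets in which each component has at most one cycle are the independent sets of a matroid, the bicircular matroid. Fix an order on all vertex pairs in which pairs with both degrees at most two come first. Call an edge of $G\in\cG(d)$ \emph{spare} if it is outside the greedy basis of $G$. If $G$ has $j$ tree components, its rank is $n-j$, so it has $\kappa+j$ spare edges. Deleting them creates no new tree component. The edges that come first form an independent set, so each spare edge can be written $xy$ with $d_y\ge3$. We fix this orientation once for each vertex pair.

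Choose a uniformly random injection from the tree components to the spare edges. Suppose a tree has smallest leaf $\ell$, with neighbor $v$, and is assigned $xy$. Perform $\ell v,xy\leadsto\ell x,vy$. Doing this for every tree gives a graph in $\cN(d)$. This defines $\Phi$, which fixes every graph in $\cN(d)$.

Given the output $G'$, both $G$ and the injection are determined by the $j$ leaves $\ell$ and their directed edges $(v,y)$. The edge $vy$ cuts off a tree containing $v$, and $d_y\ge3$. Such an edge is determined by the first vertex of degree other than two that we meet on entering this tree. That vertex is outside the $2$-core of $G'$, where there are $L$ leaves and at most $L$ vertices of degree at least three. So there are at most $2L$ such edges. Each injection has probability at most $(\kappa+1)^{-j}$, whence
\[
\sum_G\Phi(G,G')\le\sum_j\binom Lj\Big(\frac{2L}{\kappa+1}\Big)^j\le e^{2L^2/(\kappa+1)} .
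\]

Adding or deleting one element changes a greedy basis by at most one exchange. So a swap changes the set of spare edges, as well as the set of tree components, by $O(1)$ elements. A uniform injection stays uniform when a point is removed from its domain. It also stays uniform when a point is removed from its range and its preimage, if there is one, is sent to a uniform unused point. Passing through the intersection of the two domains and the union of the two ranges, we couple the two injections so that they differ in $O(1)$ places. Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection{Few cycles}

\begin{lemma}\label{lem:fewcycles}
For fixed $K$, the nonempty sets $\cC(d)$ with $\kappa\le K$ expand.
\end{lemma}

\begin{proof}
First let $\kappa=-1$, so that $\cC(d)$ consists of trees. We use a form of the E\u{g}ecio\u{g}lu--Remmel bijection \cite{ER}, whose locality was observed in \cite{PS}. Consider the functions $\phi:\{2,\dots,n-1\}\to\{1,\dots,n\}$ that take each value $v$ exactly $d_v-1$ times, viewed as sets of arcs $u\to\phi(u)$. They expand, because transposing two random values is a quotient of the random transposition shuffle, whose spectral gap is of order $1/n$ \cite{DS}.

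Let $x_1>\dots>x_j$ be the minima of the cycles of $\phi$, and let $y_i$ precede $x_i$ on its cycle. Replace the arcs $y_i\to x_i$ by
\[
1\to x_1,\quad y_1\to x_2,\quad\dots,\quad y_j\to n,
\]
adding just $1\to n$ if $j=0$. Forgetting directions gives a bijection onto $\cC(d)$. Its inverse reads the successive minima in the interior of the path from $1$ to $n$. Changing boundedly many values changes boundedly many cycles, and hence boundedly many edges. So trees expand by Lemma~\ref{lem:transfer}.

Now let $0\le\kappa\le K$. Add $\kappa+1$ pairs of new leaves to $d$, obtaining a sequence $d'$ of excess $-1$. Given a tree $T\in\cC(d')$, delete each pair of new leaves and join their two neighbors. This \emph{gluing} has degrees $d$ and is connected, although it may have loops or repeated edges. Every graph in $\cC(d)$ is a gluing. We claim that every gluing is within bounded distance of $\cC(d)$. Mapping $T$ to a graph of $\cC(d)$ nearest to its gluing then satisfies Lemma~\ref{lem:transfer} with $B=n^{O_K(1)}$.

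Suppose first that $d$ has fewer than $6K+4$ non-leaves, and take any $G\in\cC(d)$. Both $G$ and the gluing have $O(K)$ edges between non-leaves. So at each non-leaf their numbers of attached leaves differ by $O(K)$. Relabeling the leaves of $G$ proves the claim.

Otherwise let $T_0$ be the smallest subtree of $T$ containing the new leaves. It has at most $2K$ branch vertices. For any other non-leaf $v$ of $T$, there are neighbors $a,b$ of $v$ such that the remaining branches at $v$ contain no new leaf. We may replace $av,vb$ by $ab$, and reinsert $v$, with those branches, into the edge at a new leaf. This changes $O(1)$ edges and preserves the degrees and the branch vertices of $T_0$. Use $4(\kappa+1)$ distinct vertices $v$ to insert two at each new leaf. The neighbors of the new leaves are now distinct and pairwise non-adjacent, so the gluing is simple.
\end{proof}

\section{Degree sequences with many leaves}\label{sec:many}

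Call a degree sequence \emph{admissible} if $J\le c\kappa$. The letter $C$ denotes absolute constants that do not depend on $c$, and $c$ is chosen small enough for the finitely many inequalities below. For an admissible sequence put $\varepsilon=J/M$. Then $1/M\le\varepsilon\le c/2$ and $\kappa\ge1/c$.

Admissible sequences are graphical. To check the Erd\H{o}s--Gallai inequalities, sort the degrees in decreasing order. For $k>\Delta$ we have $\sum_{i\le k}d_i\le k(k-1)$. For $k\le\Delta$, use $d_i\le J/\Delta$ for $i>\Delta$ to get
\[
\sum_{i>k}\min(d_i,k)\ge(M-J)\min(1,k\Delta/J)\ge\min(J,k\Delta)\ge\sum_{i\le k}d_i .
\]
By Lemma~\ref{lem:fewleaves}, $\cN(d)$ is nonempty.

In a graph of $\cN(d)$ a leaf $\ell$ is adjacent to a non-leaf $v$. Let $d^v$ be obtained from $d$ by deleting $\ell$ and lowering $d_v$ by one. As in Pr\"ufer's code, deleting $\ell$ is a bijection
\begin{equation}\label{eq:prufer}
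\{G\in\cN(d):\ell v\in G\}\longrightarrow\cN(d^v).
\end{equation}
The excess is unchanged and $J$ does not increase, so $d^v$ is admissible. In particular, any two distinct non-leaves can be the neighbors of two given leaves.

\subsection{The influence of one edge}

We first need an estimate for unconstrained graphs. The proof applies McKay's switching method \cite{McKay} recursively.

\begin{lemma}\label{lem:influence}
Let $d$ be admissible, let $G$ be uniform in $\cG(d)$, and let $z$ be a leaf. Let
\[
\Psi(G)=\sum_\pi\psi_\pi\one[\pi\subseteq G],\qquad|\psi_\pi|\le1,
\]
where $\pi$ ranges over paths of length two or three starting at $z$. If the edge $e$ does not contain $z$ and $\PP(e\in G)>0$, then
\[
\big|\E[\Psi\mid e\in G]-\E\Psi\big|\le C\big(\varepsilon+\PP(e\in G)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:J}, a graph contains at most $J$ of the paths $\pi$, so $|\Psi|\le J$. Write $\PP_A$ and $\E_A$ for conditioning on $A\subseteq G$. We only condition on events of positive probability. Let $a_u$ be $d_u$ minus the degree of $u$ in $A$.

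\emph{Edge probabilities.} Let $xy\notin A$ and let $G^*$ contain $A+xy$. A \emph{switching} chooses a directed edge $(x',y')$ of $G^*\setminus A$ with $x'\notin N[x]$ and $y'\notin N[y]$, and performs $xy,x'y'\leadsto xx',yy'$. There are at least $M-2|A|-4J$ switchings from $G^*$, and at most $a_xa_y$ lead to any given graph. Hence
\begin{equation}\label{eq:edge}
\PP_A(xy\in G)\le2a_xa_y/M\qquad\text{if }|A|\le M/8 .
\end{equation}
If $A$ does not cover $z$ and $|A|+1\le M/8$, then conditioning first on $uw$ gives
\begin{equation}\label{eq:near}
\PP_A\big(\text{the neighbor of $z$ is in }N(u)\big)\le\sum_w\PP_A(uw\in G)\frac{2d_w}{M}\le2\varepsilon
\qquad(u\ne z).
\end{equation}
Let $H_{uv}$ count the paths $\pi\subseteq G$ that use $uv$. If moreover $uv\in A$, this edge can be the second or third edge of $\pi$, in either direction. So \eqref{eq:edge} and \eqref{eq:near} give
\begin{equation}\label{eq:H}
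\E_AH_{uv}\le4d_ud_v/M+4\varepsilon .
\end{equation}

\emph{The recursion.} Put $F(A)=\E_A\Psi$. Let $I_k$ be the maximum of $|F(A+e)-F(A)|$ over all $A$ and $e$ such that $|A|\le k$ and $A+e$ does not cover $z$. Always $I_k\le2J$. Fix such $A$ and $e=xy\notin A$, with $|A|=k\le M/10$. Put $p=\PP_A(e\in G)$ and $s=a_xa_y$, so that $p/s\le2/M$. We claim that
\begin{equation}\label{eq:rec}
|F(A+e)-F(A)|\le C(k+1)^2(\varepsilon+p)+C\varepsilon I_{k+3}.
\end{equation}

A graph containing $A+e$ has exactly $M-2k-\beta^*$ switchings, where $\beta^*$ counts its directed edges $(x',y')$ outside $A$ with $x'\in N[x]$ or $y'\in N[y]$. A graph containing $A$ but not $e$ is reached by exactly $s-\beta$ switchings, where $\beta$ counts its $x$--$y$ paths of length two or three whose first and last edges are outside $A$. Define
\[
D=\frac1{s\,|\{G\in\cG(d):A\subseteq G\}|}\sum_{\text{switchings }G^*\to G}\big(\Psi(G)-\Psi(G^*)\big).
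\]
Let $\varphi=\Psi-F(A+e)$. Replacing $\Psi$ by $\varphi$ in $D$, and using $\E_{A+e}\varphi=0$, we obtain the exact identity
\begin{equation}\label{eq:identity}
F(A)-F(A+e)=D+\frac1s\E_A[\varphi\beta]-\frac ps\E_{A+e}[\varphi\beta]-\frac ps\E_{A+e}[\varphi\beta^*].
\end{equation}

\emph{The terms with $\beta$.} For a path of length three, condition on its middle edge and apply \eqref{eq:edge} to the other two. Every graph satisfies $\sum_{(x',y')}d_{x'}d_{y'}\le MJ$, where the sum is over directed edges. Therefore
\[
p\,\E_{A+e}\beta\le\E_A\beta\le\frac{4s}{M^2}\Big(\sum_wd_w^2+MJ\Big)\le8\varepsilon s .
\]
Now $\beta$ is a sum of indicators $\one[B\subseteq G]$ with $|B|\le3$, and no $B$ that can occur covers the leaf $z$. For either $A'=A$ or $A'=A+e$,
\[
\E_{A'}\big[\varphi\one[B\subseteq G]\big]=\PP_{A'}(B\subseteq G)\big(F(A'\cup B)-F(A+e)\big).
\]
Adding edges one at a time bounds the last difference by $4I_{k+3}$. So the two terms with $\beta$ contribute at most $C\varepsilon I_{k+3}$.

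\emph{The term with $\beta^*$.} Inclusion--exclusion on the two conditions defining $\beta^*$ writes it as a signed sum of indicators $\one[B\subseteq G]$ with $|B|\le3$. By \eqref{eq:J}, at most $6J$ of them are nonzero in any graph. At most six of those cover $z$, since $z$ must then be $x'$ or $y'$. For these we use $|\varphi|\le2J$, and we treat the others as above. The contribution is at most
\[
\frac2M\,(24J\,I_{k+3}+12J)\le C\varepsilon I_{k+3}+C\varepsilon .
\]

\emph{The term $D$.} For each switching,
\[
|\Psi(G)-\Psi(G^*)|\le H_{xx'}(G)+H_{yy'}(G)+H_{xy}(G^*)+H_{x'y'}(G^*).
\]
Note that $d_x\le(k+1)a_x$ and $d_y\le(k+1)a_y$. By \eqref{eq:J}, \eqref{eq:edge} and \eqref{eq:H}, the first summand contributes to $|D|$ at most
\[
\frac1{a_x}\Big(J\,\PP_A(xz\in G)+\sum_{x'\ne z,\ xx'\notin A}\PP_A(xx'\in G)\Big(\frac{4d_xd_{x'}}M+4\varepsilon\Big)\Big)\le C(k+1)\varepsilon .
\]
The second is symmetric. The third contributes at most
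\[
\frac{pM}{s}\Big(\frac{4d_xd_y}{M}+4\varepsilon\Big)\le4(k+1)^2p+8\varepsilon .
\]
The sum of $H_{x'y'}$ over all directed edges is at most $6J$, so the fourth contributes at most $12\varepsilon$. This proves \eqref{eq:rec}.

For small $c$ we get $I_k\le C(k+1)^2+\frac12I_{k+3}$ whenever $k\le M/10$. Iterating,
\[
I_3\le C\sum_{j\ge0}2^{-j}(3j+4)^2+2^{-\lfloor M/30\rfloor}\,2M,
\]
which is bounded by an absolute constant. Now apply \eqref{eq:rec} with $A=\emptyset$.
\end{proof}

\subsection{Negative dependence of leaves}

Let $X$ and $Y$ be the neighbors of two distinct leaves in a uniform graph of $\cN(d)$. We aim to show that, for every real function $\theta$ on the non-leaves,
\begin{equation}\label{eq:neg}
-\frac{70}{n}\Var\theta(X)\le\Cov(\theta(X),\theta(Y))\le0 .
\end{equation}
Since $(X,Y)$ is exchangeable, the operator $\theta\mapsto\E[\theta(Y)\mid X=\cdot\,]$ is self-adjoint. Thus \eqref{eq:neg} says that its eigenvalues on mean-zero functions lie in $[-70/n,0]$.

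\begin{lemma}\label{lem:two}
Inequality \eqref{eq:neg} holds when $d$ is admissible and has exactly two leaves.
\end{lemma}

\begin{proof}
Let the leaves be $z'$ and $z$, with neighbors $X$ and $Y$ respectively. In this proof $\PP$ and $\E$ refer to a uniform graph of $\cG(d)$. For non-leaves $u,v$ put
\[
Q_0(u,v)=\PP(X=u,Y=v),\qquad p(u)=\PP(X=u)=\sum_vQ_0(u,v).
\]

\emph{Without the constraint.} Condition on $X=w$, where $w$ is a non-leaf. Given a directed edge $(x,y)$ of $G-\{z,z'\}$ with $x\notin N[Y]$, perform $zY,yx\leadsto zy,Yx$ and mark the directed edge $(x,Y)$. This is an involution on graphs with such a marked edge, and it exchanges $Y$ with $y$. So the sum of $\theta(Y)-\theta(y)$ over these directed edges has conditional mean zero.

Let $\Psi$ be the same sum over the directed edges of $G-\{z,z'\}$ with $x\in N[Y]$, and put $\Psi=0$ if $zz'\in G$. There are $M-4$ directed edges in all, so
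\begin{equation}\label{eq:leafidentity}
(M-3)\,\E[\theta(Y)\mid X=w]=\sum_{v\ne z,z'}d_v\theta(v)-\theta(w)+\E[\Psi\mid X=w].
\end{equation}
The nonzero terms of $\Psi$ correspond to paths $z,Y,y$ and $z,Y,x,y$. If $\max\theta-\min\theta=1$, then Lemma~\ref{lem:influence} applies with $e=z'w$. As $\PP(e\in G)\le2\varepsilon$, it gives $|\E[\Psi\mid X=w]-\E\Psi|\le C\varepsilon\le1/4$.

Take $\theta$ to be a nonconstant eigenfunction of the kernel $Q_0(u,v)/p(u)$, scaled in this way, with eigenvalue $\lambda$. Subtracting \eqref{eq:leafidentity} at a minimum of $\theta$ from \eqref{eq:leafidentity} at a maximum gives $|(M-3)\lambda+1|\le1/2$. Hence $-2/M\le\lambda<0$. So $Q_0$ has exactly one positive eigenvalue, and for every $\theta$,
\begin{equation}\label{eq:Q0}
\theta^{\mathsf T}Q_0\theta\ge-\frac2M\sum_up(u)\theta(u)^2 .
\end{equation}

\emph{The excluded graphs.} The only possible tree component is a path from $z'$ to $z$. Let $S(u,v)$ be the probability that there is such a component and $(X,Y)=(u,v)$. The law of $(X,Y)$ in $\cN(d)$ is proportional to $Q=Q_0-S$.

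Let $T$ be the set of degree-two vertices, and $t=|T|$. If $t=0$ then $S=0$ and we are done, so assume $t\ge1$. Let $2h$ be the sum of the degrees that are at least three. Then $h\ge\kappa\ge1/c$. Let $g_i$ count the graphs on those vertices, with their prescribed degrees, together with $i$ further vertices of degree two. Subdividing an edge shows that $g_{i+1}\ge(h+i)g_i$. With $f_i=g_i/i!$ this gives
\begin{equation}\label{eq:growth}
f_{i+1}\ge\Big(1+\frac{h-1}{t}\Big)f_i\qquad(i<t).
\end{equation}
The matrix $S$ is supported on $T\times T$. Its diagonal and off-diagonal entries there are respectively
\[
\sigma'=\frac{(t-1)!\,f_{t-1}}{|\cG(d)|},\qquad
\sigma=\frac{(t-2)!\sum_{i\le t-2}f_i}{|\cG(d)|},
\]
with $\sigma=0$ if $t=1$. From \eqref{eq:growth} and \eqref{eq:edge} we get
\[
\sigma\le\sigma',\qquad\sigma\le4\sigma'/h,\qquad\sigma'\le8/M^2 .
\]
In particular $S$ is positive semidefinite:
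\[
\theta^{\mathsf T}S\theta=(\sigma'-\sigma)\sum_{u\in T}\theta(u)^2+\sigma\Big(\sum_{u\in T}\theta(u)\Big)^2\ge0 .
\]
So $Q$ also has at most one positive eigenvalue. Let $q(u)=\sum_vQ(u,v)$, and suppose that $\sum_uq(u)\theta(u)=0$. If $\theta^{\mathsf T}Q\theta$ were positive, $Q$ would be positive definite on the plane spanned by $\theta$ and the constants. This proves the upper bound in \eqref{eq:neg}.

\emph{The lower bound.} Fix $u\in T$. For $x\in N(u)$ with $x\ne z'$ and $X\notin N[x]$, the swap $z'X,ux\leadsto z'u,Xx$ is valid. By \eqref{eq:edge} and \eqref{eq:near}, the expected number of such $x$ is at least $2-12\varepsilon$. A graph with $X=u$ arises in at most $M$ ways, so $p(u)\ge3/(2M)$. The row sums of $S$ are at most $\sigma'+t\sigma\le1/(2M)$. Thus $p\le2q$ everywhere, and on $T$ the function $q$ is constant and at least $1/M$. Also $\sum_{v\notin T}q(v)\le4h/M$, by \eqref{eq:edge}.

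Write $\|\theta\|^2=\sum_uq(u)\theta(u)^2$. Since $\theta$ has mean zero,
\[
\sum_{u\in T}\theta(u)^2\le M\|\theta\|^2,\qquad
\Big(\sum_{u\in T}\theta(u)\Big)^2\le M^2\Big(\sum_{v\notin T}q(v)\theta(v)\Big)^2\le4hM\|\theta\|^2 .
\]
Hence $\theta^{\mathsf T}S\theta\le136\|\theta\|^2/M$. With \eqref{eq:Q0} this gives $\theta^{\mathsf T}Q\theta\ge-140\|\theta\|^2/M$, and $M\ge2n$.
\end{proof}

So far we have only conditioned on an event of probability bounded away from zero. The passage to arbitrarily many leaves needs no further estimates. It is Oppenheim's trickle-down argument \cite{Oppenheim}, familiar from log-concave polynomials \cite{ALOV,BH}, run along \eqref{eq:prufer}.

\begin{theorem}\label{thm:negative}
Inequality \eqref{eq:neg} holds for every admissible $d$ with at least two leaves.
\end{theorem}

\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:two} we may assume there is a third leaf. Call its neighbor $W$. Let $\theta$ be an eigenfunction with mean zero, variance one and eigenvalue $\lambda$. Since every pair of distinct non-leaves is a possible value of $(X,Y)$, we have $\lambda<1$. By symmetry among the leaves, $\E[\theta(X)\mid W]=\E[\theta(Y)\mid W]=\lambda\theta(W)$. Therefore
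\[
\E\Cov(\theta(X),\theta(Y)\mid W)=\lambda-\lambda^2,\qquad
\E\Var(\theta(X)\mid W)=1-\lambda^2 .
\]
Given $W=w$, the rest of the graph is uniform in $\cN(d^w)$. With $a=70/(n-1)$, induction gives $-a(1-\lambda^2)\le\lambda-\lambda^2\le0$. Dividing by $1-\lambda$, we find $0\ge\lambda\ge-a/(1+a)\ge-70/n$.
\end{proof}

\subsection{Pendant paths}

Deleting a leaf creates a new leaf if its neighbor has degree two. To make sure that $L$ decreases, we delete a whole path.

\begin{definition}[pendant path]
For a leaf $\ell$ of $G\in\cN(d)$, let $P_\ell$ be the path that starts at $\ell$, passes through vertices of degree two, and stops at the first vertex of degree at least three.
\end{definition}

Condition on $P_\ell$ and delete all its vertices but the last. By \eqref{eq:prufer}, what remains is uniform in $\cN(d')$ for an admissible $d'$ with exactly $L-1$ leaves.

Let $\rho(U,U')$ denote the maximal correlation of two random variables. Its square is the least constant such that $\Var\E[\phi(U)\mid U']\le\rho^2\Var\phi(U)$ for all $\phi$. It is symmetric in $U$ and $U'$. Theorem~\ref{thm:negative} gives $\rho(X,Y)\le70/n$. The next proof is in the spirit of Peyre's tensorization of maximal correlations \cite{Peyre}.

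\begin{lemma}\label{lem:paths}
Let $d$ be admissible with $L\ge4$. The pendant paths $P,P'$ of two distinct leaves satisfy $\rho(P,P')\le C/L$.
\end{lemma}

\begin{proof}
We first bound the length $\tau$ of a pendant path, for any admissible sequence with $L\ge3$. Condition on the graph obtained by suppressing the interior vertices of all pendant paths, and suppose there are $t$ such vertices. All their arrangements into $L$ ordered lists are equally likely. So a given list is empty with probability $(L-1)/(t+L-1)\ge(L-1)/n$.

Reveal the path one step at a time, deleting the current leaf each time. Step $i$, if it is taken, occurs in an admissible sequence with $n_i=n-i+1$ vertices and $L$ leaves. It is therefore the last step with conditional probability at least $(L-1)/n_i$. For nonnegative numbers $w_i$ this gives
\[
\E\sum_{i\le\tau}\frac{w_i}{n_i}\le\frac{\E w_\tau}{L-1}.
\]
Take $w_i=1$, and then $w_i=1/n_i$. Since $1/n_\tau\le1/n+\sum_{i\le\tau}n_i^{-2}$, we obtain
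\begin{equation}\label{eq:length}
\E\sum_{i\le\tau}\frac1{n_i}\le\frac1{L-1},\qquad
\E\sum_{i\le\tau}\frac1{n_i^2}\le\frac1{n(L-2)} .
\end{equation}

Next let $U$ be a random variable. Suppose that, conditionally on any history in which step $i$ is taken, the maximal correlation between that step and $U$ is at most $\rho_i$. For $\phi=\phi(U)$ of mean zero, sum the variances of the martingale increments. This bounds the variance of $\E[\phi\mid\text{path}]$ by $\sum_i\rho_i^2\,\E[\phi^2\one_{\tau\ge i}]$. Hence
\begin{equation}\label{eq:tensor}
\rho(U,\text{path})^2\le\max_u\E\Big[\sum_{i\le\tau}\rho_i^2\;\Big|\;U=u\Big].
\end{equation}

Apply \eqref{eq:tensor} to the path $P$, with $U=Y$ the first step of $P'$. By Theorem~\ref{thm:negative} we may take $\rho_i=70/n_i$. Given $Y=v$, the path $P$ is an initial segment of a pendant path in a uniform graph of $\cN(d^v)$. That graph has $n-1$ vertices and at least $L-1$ leaves. So \eqref{eq:length} gives
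\[
\rho(Y,P)^2\le\frac{70^2}{(n-1)(L-3)}\le\frac C{nL}.
\]

Now apply \eqref{eq:tensor} to the path $P'$, with $U=P$. The bound just proved, used in the sequence remaining before step $i$, allows $\rho_i^2=C/(n_iL)$. Given $P$, the path $P'$ is an initial segment of a pendant path for a sequence with $L-1$ leaves and fewer than $n$ vertices. By \eqref{eq:length} again, $\rho(P,P')^2\le C/(L(L-2))$.
\end{proof}

The following step is a variance form of the spectral independence method \cite{ALO}.

\begin{lemma}\label{lem:step}
There is an absolute constant $C_1\ge2$ such that, for every $r$ and every admissible $d$ with $L\ge2C_1$,
\[
\Gamma_r(\cN(d))\le(1-C_1/L)^{-1}\max_{d'}\Gamma_r(\cN(d')),
\]
where $d'$ ranges over admissible sequences with $L-1$ leaves and fewer than $n$ vertices.
\end{lemma}

\begin{proof}
Given $f$, put $\phi_\ell=\E[f\mid P_\ell]-\E f$ and $\Sigma=\sum_\ell\Var\phi_\ell$. Lemma~\ref{lem:paths} gives $\Var(\sum_\ell\phi_\ell)\le C_1\Sigma$. Hence
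\[
\Sigma=\Cov\Big(f,\sum_\ell\phi_\ell\Big)\le(C_1\Sigma\Var f)^{1/2},
\]
and $\Sigma\le C_1\Var f$. So some leaf has $\Var\phi_\ell\le(C_1/L)\Var f$. For that leaf,
\[
(1-C_1/L)\,V_{\cN(d)}(f)\le\sum_\pi V_{\{G:\,P_\ell=\pi\}}(f).
\]
Each set on the right is a copy of some $\cN(d')$, with the same distances. These sets are disjoint, so their forms $\cE$ sum to at most $\cE_{\cN(d),r}(f)$.
\end{proof}

\section{Sampling connected graphs}\label{sec:sampling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\cC(d)$ expands. In case (iii) this is Lemma~\ref{lem:fewcycles}. In case (ii) we may assume $\kappa\ge0$, and it follows from (O) and Lemmas~\ref{lem:fewleaves} and~\ref{lem:join}.

In case (i), apply Lemma~\ref{lem:step} with $r=r_0$ until fewer than $2C_1$ leaves remain. The total loss is at most
\[
\prod_{2C_1\le j\le n}(1-C_1/j)^{-1}\le n^{2C_1}.
\]
Each remaining sequence $d'$ is admissible, so it satisfies the hypothesis of (GG) when $c$ is small. It has boundedly many leaves, so Lemma~\ref{lem:fewleaves} gives $\Gamma_{r_0}(\cN(d'))\le n^{O(1)}$. Thus $\cN(d)$ expands, and by Lemma~\ref{lem:join} so does $\cC(d)$.

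In every case we now have $\Gamma_r(\cC(d))\le n^{O(1)}$ for a constant $r$. By Lemma~\ref{lem:edits}, join each pair at distance at most $r$ by a path of at most $s$ swaps inside $\cC(d)$. A given transition lies on at most $n^{O(s)}$ of these paths, because both ends of such a path are within $s$ swaps of it. Cauchy--Schwarz along the paths gives $\Gamma_4(\cC(d))\le n^{O(1)}$.

Distinct graphs of $\cC(d)$ at distance at most four differ by one swap, which the chain makes with probability at least $1/(2m^2)$. The spectral gap is therefore at least $1/(2m^2\Gamma_4(\cC(d)))$. A lazy reversible chain with uniform stationary distribution on $\cC(d)$ is within $\eta$ of it after $\mathrm{gap}^{-1}\log(|\cC(d)|/\eta)$ steps \cite{LP}, and $|\cC(d)|\le2^{n^2}$.
\end{proof}

\begin{corollary}
The connected swap chain mixes in polynomial time on each of the following families of degree sequences with $\cC(d)\ne\emptyset$.
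\begin{enumerate}
\item All sequences with maximum degree at most a fixed constant.
\item For fixed $\gamma>2$ and $A,a>0$, all sequences with $m\ge(1+a)n$ in which, for every $j\ge1$, at most $Anj^{1-\gamma}$ vertices have degree at least $j$.
\item All sequences with minimum degree at least two.
\end{enumerate}
Only the third statement uses {\rm(O)}.
\end{corollary}

\begin{proof}
For the first family, $J\le\Delta^2$, so either (i) holds or $\kappa<\Delta^2/c$. For the second, put $\alpha=1/(\gamma-1)<1$. The $i$th largest degree is at most $(An/i)^\alpha$. So $\Delta=O(n^\alpha)$ and $J=O(n^\alpha\Delta^{1-\alpha})=o(n)$, while $\kappa\ge an$. Thus (i) holds for large $n$, and (iii) covers the other values of $n$. The third family satisfies (ii).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Rejecting the swaps that disconnect a graph gives a rapidly mixing chain for power-law sequences with mean degree bounded away from $2$ from above, for all bounded degree sequences, and for all leafless sequences. The first two families include sequences for which connected realizations are exponentially rare. They can be handled because, with only two leaves, forbidding tree components subtracts a positive semidefinite matrix from the joint law of the leaves' neighbors. Negative dependence survives this subtraction, and then propagates exactly to any number of leaves.

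We expect rapid mixing for every degree sequence with a connected realization, but we have not proved it. Theorem~\ref{thm:main} leaves open the sequences that simultaneously have many leaves, unbounded excess and $J>c\kappa$. We have also made no attempt to optimize $c$ or the exponents, so the theorem does not justify the short run lengths used in practice.

\begin{thebibliography}{99}

\bibitem{ARY} L. Addario-Berry, B. Reed and D. C. Yuan. What is the probability that a random graph with a given degree sequence is connected? arXiv:2604.25725, 2026.

\bibitem{ALO} N. Anari, K. Liu and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS}, 2020.

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \emph{STOC}, 2019.

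\bibitem{BH} P. Br\"and\'en and J. Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.

\bibitem{CDG} C. Cooper, M. Dyer and C. Greenhill. Sampling regular graphs and a peer-to-peer network. \emph{Combin. Probab. Comput.} 16, 2007.

\bibitem{CDGH} C. Cooper, M. Dyer, C. Greenhill and A. Handley. The flip Markov chain for connected regular graphs. \emph{Discrete Appl. Math.} 254, 2019.

\bibitem{DS} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 1981.

\bibitem{ER} \"O. E\u{g}ecio\u{g}lu and J. B. Remmel. Bijections for Cayley trees, spanning trees, and their $q$-analogues. \emph{J. Combin. Theory Ser. A} 42, 1986.

\bibitem{FGMS} T. Feder, A. Guetz, M. Mihail and A. Saberi. A local switch Markov chain on given degree graphs with application in connectivity of peer-to-peer networks. \emph{FOCS}, 2006.

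\bibitem{FLNU} B. K. Fosdick, D. B. Larremore, J. Nishimura and J. Ugander. Configuring random graph models with fixed degree sequences. \emph{SIAM Review} 60, 2018.

\bibitem{FQW} W. Fu, Q. Qin and G. Wang. Spectral gap for the binary fixed-margin swap chain. arXiv:2606.22636, 2026.

\bibitem{GG} P. Gao and C. Greenhill. Mixing time of the switch Markov chain and stable degree sequences. \emph{Discrete Appl. Math.} 291, 2021. arXiv:2003.08497.

\bibitem{GMZ} C. Gkantsidis, M. Mihail and E. Zegura. The Markov chain simulation method for generating connected power law random graphs. \emph{ALENEX}, 2003.

\bibitem{HM} Sz. Horv\'at and C. D. Modes. Connectedness matters: construction and exact random sampling of connected networks. arXiv:2009.03747, 2020.

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. AMS, 2017.

\bibitem{McKay} B. D. McKay. Subgraphs of random graphs with specified degrees. \emph{Congr. Numer.} 33, 1981.

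\bibitem{Nishimura} J. Nishimura. The connectivity of graphs of graphs with self-loops and a given degree sequence. arXiv:1701.04888, 2017.

\bibitem{OpenAI} OpenAI. Polynomial mixing of the switch chain for every graphical degree sequence. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Oppenheim} I. Oppenheim. Local spectral expansion approach to high dimensional expanders, part I: descent of spectral gaps. \emph{Discrete Comput. Geom.} 59, 2018.

\bibitem{PS} T. Paulden and D. K. Smith. From the Dandelion code to the Rainbow code: a class of bijective spanning tree representations with linear complexity and bounded locality. \emph{IEEE Trans. Evol. Comput.} 10, 2006.

\bibitem{Peyre} R. Peyre. Tensorizing maximal correlations. arXiv:1004.1602, 2010.

\bibitem{Taylor} R. Taylor. Constrained switchings in graphs. In \emph{Combinatorial Mathematics VIII}, Lecture Notes in Math. 884, Springer, 1981.

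\bibitem{VL} F. Viger and M. Latapy. Fast generation of random connected graphs with prescribed degrees. arXiv:cs/0502085, 2005.

\end{thebibliography}

\end{document}
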